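# The Cahn–Hilliard equation with non-degenerate mobility in three dimensions: global regularity and the sharp threshold for uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti, Galimberti, Gatti and Giorgini proved uniqueness and instantaneous regularization of weak solutions to the two-dimensional Cahn–Hilliard equation with logarithmic potential and positive $C^2$ mobility $b$. We prove that in three dimensions every weak solution becomes strong instantly and stays strong, provided $b$ is Lipschitz and $\max b/\min b<31+8\sqrt{15}\approx 61.98$. The solution is unique if the datum lies in the Neumann space $H^{3/2}_N$. This exponent is sharp: for a smooth, nearly constant mobility we construct two weak solutions with the same datum, which belongs to $H^s_N$ for every $s<3/2$. In two dimensions we obtain uniqueness and regularization for every positive Lipschitz mobility.

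## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded $C^3$ domain. We study
$$
\partial_t\varphi=\operatorname{div}(b(\varphi)\nabla\mu),\quad \mu=-\Delta\varphi+\Psi'(\varphi),\quad \partial_n\varphi=\partial_n\mu=0\ \text{on }\partial\Omega,\quad \varphi(0)=\varphi_0. \tag{1.1}
$$
Here $\Psi(s)=F(s)-\frac{\Theta_0}2s^2$, with $F(s)=\frac\Theta2[(1+s)\ln(1+s)+(1-s)\ln(1-s)]$ and $0<\Theta<\Theta_0$. Throughout, $b$ is Lipschitz on $[-1,1]$ with constant $L$, and $0<b_m\le b\le b_M$.

Let $A=-\Delta$ with Neumann conditions, and let $H^s_N$ be the domain of $A^{s/2}$; thus $H^1_N=H^1$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. For $f$ of mean zero, $\|f\|_{-1}=\|\nabla A^{-1}f\|$.

A function $v\in H^1$ is *admissible* if $|v|\le1$ and its mean $\bar v$ lies in $(-1,1)$. It is *regular* if moreover $v\in H^2_N$, $|v|<1$ a.e., and $\mu_v:=-\Delta v+\Psi'(v)\in H^1$.

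A *weak solution* with admissible datum $\varphi_0$ is a function $\varphi\in L^\infty_{\rm loc}([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2_N)$ with $|\varphi|<1$ a.e., $\mu\in L^2_{\rm loc}([0,\infty);H^1)$ and $\varphi(0)=\varphi_0$, such that $\langle\partial_t\varphi,\zeta\rangle=-\int b(\varphi)\nabla\mu\cdot\nabla\zeta$ for all $\zeta\in H^1$ and a.e. $t$.

Weak solutions exist [1]. Each one conserves its mean, is continuous in $H^1$, and satisfies
$$
E(\varphi(t))+\int_s^t\!\!\int_\Omega b(\varphi)|\nabla\mu|^2=E(\varphi(s)),\qquad E(v)=\int_\Omega\tfrac12|\nabla v|^2+\Psi(v), \tag{1.2}
$$
for $0\le s\le t$. See [7, Lemma 2.4] and [2, §3].

We call $\varphi$ *strong on* $[\tau,\infty)$ if, on that time interval,
$$
\varphi\in L^\infty W^{2,p},\quad F'(\varphi)\in L^\infty L^p,\quad \mu\in L^\infty H^1\cap L^4_{\rm uloc}H^2_N,\quad \partial_t\varphi\in L^\infty (H^1)'\cap L^2_{\rm uloc}H^1 .
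$$
Here $p=6$ if $d=3$, and $p\in[2,\infty)$ is arbitrary if $d=2$.

### Previous results

* Barrett and Blowey [1] proved existence of weak solutions, a conditional uniqueness theorem, and local existence of strong solutions.
* For $d=2$ and $b\in C^2$, Conti, Galimberti, Gatti and Giorgini [2] proved that weak solutions are unique, are strong and separated from $\pm1$ for positive times, and converge to an equilibrium.
* For $d=3$, Conti, Gatti, Giorgini and Schimperna [3] obtained, for a more general model, local strong solutions from regular data, and global ones from regular data close to a local minimizer of $E$.
* For $d=2,3$ and continuous positive $b$, Grasselli and Poiatti [6] proved that every weak solution converges in $H^1$ to an equilibrium $\varphi_\infty$, and that $\|\varphi_\infty\|_\infty<1$. Their method avoids regularization, which was unavailable for $d=3$.

For $d=3$ and non-constant $b$, I know of no earlier result giving global regularity for large data, eventual regularity, or uniqueness or non-uniqueness among weak solutions.

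### New results

**Theorem 1.** *Suppose that $d=2$, or that $d=3$ and $b_M/b_m<31+8\sqrt{15}$.*

1. *Every weak solution is strong on $[\tau,\infty)$ for every $\tau>0$. The bounds depend on $\varphi_0$ only through its mean and energy. If $\varphi_0$ is regular, the solution is strong on $[0,\infty)$.*
2. *If $\varphi_0\in H^{d/2}_N$, the weak solution is unique. For $d=2$ this covers all admissible data.*
3. *Every weak solution converges to an equilibrium in $W^{2-\varepsilon,p}$ for all $\varepsilon>0$. Moreover $\sup_{t\ge\tau}\|\varphi(t)\|_\infty<1$, for large $\tau$ if $d=3$ and for every $\tau>0$ if $d=2$.*

The exponent $3/2$ cannot be lowered. In particular, the uniqueness theorem of [2] is false in three dimensions.

**Theorem 2.** *Let $\Omega$ be the unit ball of $\mathbb R^3$, and let $\alpha\in(0,\frac12)$ and $\eta>0$. There exist $b\in C^\infty([-1,1])$ with $b\ge1$ and $\|b-1\|_{C^\alpha}<\eta$, and a radial $\varphi_0\in\bigcap_{s<3/2}H^s_N$ with $|\varphi_0|\le\frac14$, such that (1.1) has two weak solutions that differ at arbitrarily small times. Both satisfy $|\varphi|\le\frac12$ on an initial time interval.*

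Without a restriction on $b_M/b_m$ we prove the following.

**Theorem 3.** *Let $d=3$ and let $\varphi$ be a weak solution. Let $\Sigma$ be the set of times $t>0$ near which $\|\nabla\mu\|$ is unbounded.*

1. *$\varphi$ is strong on $[T,\infty)$ for some $T$, and conclusion 3 of Theorem 1 holds.*
2. *$\mathcal H^{1/4}(\Sigma)=0$.*
3. *If $\varphi_0\in H^{3/2}_N$, then $T^*=\inf\Sigma\in(0,\infty]$, and every weak solution with datum $\varphi_0$ equals $\varphi$ on $[0,T^*)$.*

I do not know whether $\Sigma$ can be nonempty for large $b_M/b_m$. Nor do I prove instantaneous separation for $d=3$, which is open even for constant mobility.

**Method and credits.** Section 3 derives higher-order estimates for an arbitrary weak solution from (1.2) and convexity, without approximating the solution. Section 4 proves a monotonicity formula, which makes the energy Hölder continuous in time with exponent $2\sqrt{b_mb_M}/(b_m+b_M)$. An exponent above $1/4$ excludes singularities.

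The weighted $H^{-1}$ distance of Section 5 comes from [1, 2]. The treatment of singular times follows Leray and Scheffer, and the argument at $t=0$ is of Nagumo type. Conditions on an ellipticity ratio are familiar from the work of Cordes and Koshelev. The cascade through separated scales in Section 6 is inspired by the Navier–Stokes construction of Coiculescu and Palasek [4], although the mechanism here is different.

In Sections 2–5, constants depend only on $\Omega$, $\Psi$, $b$, the mean, and an upper bound for the energy, unless stated otherwise.

## 2. Stationary estimates

Put $\mathcal D(v)=\int b(v)|\nabla\mu_v|^2$ if $v$ is regular, and $\mathcal D(v)=\infty$ otherwise. Set
$$Y=1+\mathcal D,\qquad \Lambda=Y^{1/(6-d)} .$$
Along a weak solution, $D(t)=\mathcal D(\varphi(t))$, $Y(t)$ and $\Lambda(t)$ are thus defined at *every* time. We write $\mu(t)=\mu_{\varphi(t)}$ whenever $D(t)<\infty$. The equation gives
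$$
\|\varphi(t)-\varphi(s)\|_{-1}^2\le b_M(t-s)\int_s^tD. \tag{2.1}
$$
If $v$ is regular and $u$ is admissible with the same mean, then convexity of $F$ and the inequality $\|f\|^2\le\|f\|_{-1}\|\nabla f\|$ give
$$
E(u)\ge E(v)+\int\mu_v(u-v)+\tfrac14\|\nabla(u-v)\|^2-\tfrac{\Theta_0^2}4\|u-v\|_{-1}^2. \tag{2.2}
$$

**Lemma 2.1.** *For regular $v$,*
$$
\|\mu_v\|_{H^1}+\|v\|_{W^{2,p}}+\|F'(v)\|_p\le C_pY^{1/2},\qquad \|\nabla v\|_6^6\le CY .
$$
*Along a weak solution, $D$ is lower semicontinuous.*

*Proof.* The first bound is standard; see [2, §3]. Testing the definition of $\mu_v$ with $v-\bar v$ and using $|F'(s)|\le CF'(s)(s-\bar v)+C$ controls the mean of $\mu_v$. With $f=\mu_v+\Theta_0v$, testing $-\Delta v+F'(v)=f$ with truncated powers of $F'(v)$ gives $\|F'(v)\|_p\le\|f\|_p$. Elliptic regularity then bounds $v$.

For the second bound, let $w=-\Delta v$ and $w_k=f-T_k(F'(v))\in H^1$, where $T_k$ truncates at $\pm k$. Since $T_k\circ F'$ is Lipschitz and nondecreasing,
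$$
\int w|w_k|w_k=2\int|w_k|\nabla v\cdot\nabla w_k\le2\|w_k\|_3\|\nabla v\|_6\|\nabla f\|.
$$
Letting $k\to\infty$ gives $\|w\|_3^2\le2\|\nabla v\|_6\|\nabla f\|$. The Gagliardo–Nirenberg inequality gives
$$\|\nabla v\|_6^2\le C\|v\|_\infty\|v\|_{W^{2,3}}\le C(1+\|w\|_3).$$
Hence $\|\nabla v\|_6^3\le C(1+\|\nabla f\|)\le CY^{1/2}$.

Finally, suppose that $v_k\to v$ in $H^1$ with $\mathcal D(v_k)$ bounded. By the first bound, $v_k\to v$ uniformly and weakly in $H^2_N$. Fatou's lemma gives $|v|<1$ a.e., so $F'(v_k)\rightharpoonup F'(v)$ in $L^2$ and $\mu_{v_k}\rightharpoonup\mu_v$ in $H^1$. Thus $\mathcal D(v)\le\liminf\mathcal D(v_k)$. ∎

For $f$ of mean zero, let $\mathcal G_vf$ be the mean-zero solution of $-\operatorname{div}(b(v)\nabla\psi)=f$ with Neumann conditions. Along a weak solution, $\mu-\bar\mu=-\mathcal G_\varphi\partial_t\varphi$.

**Lemma 2.2.** *Let $v$ be regular and let $f\in H^1$ have mean zero. Put $\psi=\mathcal G_vf$, $n=\|\nabla\psi\|$ and $R=\|\nabla f\|+\Lambda^2n$. Then $\psi\in H^2_N$ and*
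$$
\|f\|^2+\|\psi\|_{H^2}^2\le CnR,\qquad \|\nabla\psi\|_4^2\le Cn^{2-d/4}R^{d/4},\qquad \|f\|_4^2\le Cn^{1-d/4}R^{1+d/4}.
$$

*Proof.* Testing with $f$ gives $\|f\|^2\le b_Mn\|\nabla f\|$. Since $b(v)$ is Lipschitz, $\psi\in H^2_N$ and $-\Delta\psi=(f+\nabla b(v)\cdot\nabla\psi)/b(v)$. By Lemma 2.1,
$$
\|\psi\|_{H^2}\le C\|f\|+C\|\nabla v\|_6\|\nabla\psi\|_3\le C\|f\|+C(\Lambda n)^{1-d/6}\|\psi\|_{H^2}^{d/6}.
$$
Thus $\|\psi\|_{H^2}\le C(\|f\|+\Lambda n)$, which proves the first estimate. The others follow from $\|u\|_4\le C\|u\|^{1-d/4}\|u\|_{H^1}^{d/4}$. ∎

## 3. Local regularity of an arbitrary weak solution

Fix a weak solution and a time $t$ with $D(t)<\infty$. Set
$$
\Phi_h=\varphi(t+h)-\varphi(t),\qquad D_h=\frac1h\int_t^{t+h}D,\qquad W_h=\frac1h\int_t^{t+h}\|\nabla\mu(s)-\nabla\mu(t)\|^2ds .
$$
Apply (2.2) with $v=\varphi(t)$ and $u=\varphi(t+h)$. By (1.2), (2.1) and the equation tested with $\mu(t)$,
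$$
hD_h+\tfrac14\|\nabla\Phi_h\|^2\le\int_t^{t+h}\!\!\int b(\varphi(s))\nabla\mu(s)\cdot\nabla\mu(t)\,dx\,ds+Ch^2D_h .
$$
Using $2\xi\cdot\xi'=|\xi|^2+|\xi'|^2-|\xi-\xi'|^2$, we obtain
$$
(1-C_0h)D_h+\frac{\|\nabla\Phi_h\|^2}{2h}+b_mW_h\le D(t)+\frac Lh\int_0^h\!\!\int|\Phi_\sigma||\nabla\mu(t)|^2\,dx\,d\sigma. \tag{3.1}
$$
Let $h_0=\min\{1,1/(2C_0)\}$. Since $|\Phi_\sigma|\le2$, it follows that
$$
D_h+h^{-1}\|\nabla\Phi_h\|^2\le CD(t)\qquad(0<h\le h_0). \tag{3.2}
$$

**Lemma 3.1.** *If $Y(t_0)<\infty$, then $Y$ is right-continuous at $t_0$. In particular, it is bounded on a right neighbourhood of $t_0$.*

*Proof.* Put $M=Y(t_0)$, and consider any $t$ with $Y(t)\le2M$. Agmon's inequality $\|u\|_\infty^2\le C\|u\|_{H^1}\|u\|_{H^2}$, Lemma 2.1 and (3.2) give
$$\|\Phi_\sigma\|_\infty\le C_M\sigma^{1/4}Y(t+\sigma)^{1/4}\qquad(\sigma\le h_0).$$
Average in $\sigma$, use (3.2) again, and insert the result in (3.1). This gives $K=K(M)>0$ such that
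$$
\frac1h\int_t^{t+h}Y\le(1+Kh^{1/4})Y(t)\qquad\text{if }Y(t)\le2M,\ h\le h_0. \tag{3.3}
$$

Take $t_1\in(t_0,t_0+h_0]$ with $\exp(6K(t_1-t_0)^{1/4})\le2$. The lower semicontinuous function $s\mapsto Y(s)\exp(6K(t_1-s)^{1/4})$ attains its minimum over $[t_0,t_1]$ at some $t$, and $Y(t)\le2M$. If $h=t_1-t>0$, minimality gives
$$
\frac1h\int_t^{t_1}Y\ge\frac{Y(t)}h\int_t^{t_1}\Big(1+6K\big(h^{1/4}-(t_1-s)^{1/4}\big)\Big)ds=\big(1+\tfrac65Kh^{1/4}\big)Y(t),
$$
contradicting (3.3). So $t=t_1$, and $Y(t_1)\le Y(t_0)\exp(6K(t_1-t_0)^{1/4})$. Together with lower semicontinuity, this proves the lemma. ∎

**Lemma 3.2.** *If $Y$ is bounded on $I=[t_0,t_1]$, then $\varphi\in H^1(I;H^1)$ and*
$$
Y(t_1)+\frac12\int_I\|\nabla\partial_t\varphi\|^2\le Y(t_0)+C\int_I\Lambda^4Y, \tag{3.4}
$$
*where $C$ does not depend on the bound for $Y$.*

*Proof.* By Lemma 3.1, $Y$ is also bounded slightly beyond $t_1$.

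*Step 1: time regularity.* In this step constants may depend on the bound for $Y$, and $h$ is small. By Lemma 2.1, the functions $\Phi_\sigma$ are uniformly Lipschitz in $x$. Hence (3.2) gives
$$\|\Phi_\sigma\|_\infty^3\le C\|\Phi_\sigma\|_6^2\le C\sigma .$$

For $t\in I$, put $a_h=\|\nabla\Phi_h\|/h$ and $\nu=-\mathcal G_{\varphi(t)}(\Phi_h/h)$. Then, for $\zeta\in H^1$,
$$
\int b(\varphi(t))\nabla\nu\cdot\nabla\zeta=\frac1h\int_t^{t+h}\!\!\int b(\varphi(s))\nabla\mu(s)\cdot\nabla\zeta .
$$
It follows that $\|\nabla\nu\|\le C$ and $\|\nabla(\nu-\mu(t))\|^2\le C(W_h+h^{2/3})$. Lemma 2.2 gives $\|\nabla\nu\|_4^2\le C(1+a_h)^{3/4}$. Splitting $\mu(t)=\nu+(\mu(t)-\nu)$, we get, for $\sigma\le h$,
$$
\int|\Phi_\sigma||\nabla\mu(t)|^2\le C\sigma a_\sigma(1+a_h)^{3/4}+Ch^{1/3}W_h+Ch .
$$
Insert this in (3.1), absorb the $W_h$ term, and divide by $h$. With $B_h=h^{-2}\int_0^h\sigma a_\sigma\,d\sigma$,
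$$
\tfrac12a_h^2\le\frac{D-D_h}h+C+C(1+a_h)^{3/4}B_h\le\frac{D-D_h}h+C'+\tfrac14a_h^2+\tfrac18B_h^2 .
$$
By right-continuity of $D$,
$$
\int_I\frac{D-D_h}h\,dt=\frac1{h^2}\int_0^h\Big(\int_{t_0}^{t_0+\sigma}D-\int_{t_1}^{t_1+\sigma}D\Big)d\sigma\longrightarrow\frac{D(t_0)-D(t_1)}2 \tag{3.5}
$$
as $h\to0$. Applying the Cauchy–Schwarz inequality to $B_h$, we find that $Q(h)=\int_Ia_h^2\,dt$ satisfies
$$
Q(h)\le C+\frac1{2h^3}\int_0^h\sigma^2Q(\sigma)\,d\sigma .
$$
Also $Q(h)\le C/h$ by (3.2). The integral operator on the right maps $1$ to $1/6$ and $1/h$ to $1/(4h)$. Iterating the inequality therefore shows that $Q$ is bounded. Hence $\varphi\in H^1(I;H^1)$, and the same holds on a slightly longer interval.

*Step 2: the inequality.* Write $g=\partial_t\varphi$. By Lemma 2.2, $\|\nabla\mu\|_4^2\in L^2(I)$. Divide (3.1) by $h$, integrate over $I$, and let $h\to0$ using (3.5). We get
$$
D(t_1)-D(t_0)+\int_I\|\nabla g\|^2\le\int_I\big(2C_0D+L\|g\|\|\nabla\mu\|_4^2\big).
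$$
Apply Lemma 2.2 with $f=g$ and $n=\|\nabla\mu\|$. Since $n^{8/(6-d)}\le C\Lambda^4$, Young's inequality gives
$$
L\|g\|\|\nabla\mu\|_4^2\le Cn\cdot n^{(6-d)/4}R^{(2+d)/4}\le\tfrac12\|\nabla g\|^2+C\Lambda^4n^2 .
$$
This proves (3.4). ∎

By Lemmas 2.1, 2.2 and 3.2, *if $Y$ is bounded on $[\tau,\infty)$, then $\varphi$ is strong there*, with bounds controlled by $\sup Y$.

**Proposition 3.3.** *There is $\varepsilon_0>0$ with the following property. If $0<h\le t$ and*
$$\int_{t-h}^tY\le\varepsilon_0h^{(d-2)/4},$$
*then $Y\le\frac2h\int_{t-h}^tY$ in a neighbourhood of $t$.*

*Proof.* We first show that, for some $c_0>0$,
$$
Y(s)<\infty\quad\Longrightarrow\quad Y\le2Y(s)\ \text{ on }[s,s+c_0\Lambda(s)^{-4}].
$$
Let $s'$ be the supremum of the times up to which $Y\le2Y(s)$, and suppose that $s'-s\le c_0\Lambda(s)^{-4}$. By lower semicontinuity, the bound holds on $[s,s']$. For small $c_0$, (3.4) then gives $Y(s')\le\frac32Y(s)$. By Lemma 3.1 the bound extends beyond $s'$, a contradiction.

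Now put $\varepsilon_0=(c_0/2)^{(6-d)/4}$, and choose $s\in(t-h,t)$ with $Y(s)\le h^{-1}\int_{t-h}^tY$. Then $c_0\Lambda(s)^{-4}\ge2h$, and the claim follows. ∎

## 4. A monotonicity formula

Let
$$\gamma=\frac{2\sqrt{b_mb_M}}{b_m+b_M},\qquad\kappa=\frac1{b_m+b_M}.$$

**Proposition 4.1.** *For every weak solution and all $0<h\le\tau\le\min\{1,t\}$,*
$$
\int_{t-h}^tD\le C\Big(\frac h\tau\Big)^\gamma\int_{t-\tau}^tD .
$$

*Proof.* Fix $t$ and define
$$
e(h)=\int_{t-h}^tD,\qquad q(h)=\|\varphi(t-h)-\varphi(t)\|_{-1}^2,\qquad V(h)=e(h)-\kappa\frac{q(h)}h .
$$
These functions are locally absolutely continuous on $(0,t]$. By (2.1), $q\le b_Mhe$, so $\kappa b_me\le V\le e$.

For a.e. $h$, write
$$b=b(\varphi(t-h)),\qquad \xi=\nabla\mu(t-h),\qquad z=h^{-1}\nabla A^{-1}\big(\varphi(t-h)-\varphi(t)\big).$$
Then
$$
e'=\int b|\xi|^2,\qquad q=h^2\int|z|^2,\qquad q'=2h\int b\,\xi\cdot z .
$$
By (1.2) and (2.2) with $v=\varphi(t-h)$ and $u=\varphi(t)$, we also have $e\le h\int\xi\cdot z+Cq$. Therefore
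$$
hV'-\gamma V\ge h\int\Big(b|\xi|^2-(2\kappa b+\gamma)\,\xi\cdot z+\kappa(1+\gamma)|z|^2\Big)-Cq .
$$
The integrand is nonnegative, because its discriminant is
$$
(2\kappa b+\gamma)^2-4\kappa b(1+\gamma)=(2\kappa b-1)^2-\Big(\frac{b_M-b_m}{b_M+b_m}\Big)^2\le0 .
$$
Since $q\le ChV$, the function $h^{-\gamma}\exp(Ch)V(h)$ is nondecreasing. The claim follows because $V$ and $e$ are comparable. ∎

## 5. Uniqueness, and proofs of Theorems 1 and 3

Let $\varphi_1,\varphi_2$ be weak solutions with the same mean. Put
$$b_i=b(\varphi_i),\qquad\Phi=\varphi_1-\varphi_2,\qquad\psi=\mathcal G_{\varphi_1}\Phi,\qquad N=\int b_1|\nabla\psi|^2 .$$
The quantity $N$ is comparable to $\|\Phi\|_{-1}^2$.

**Lemma 5.1.** *If $\theta\le1$ and $\Lambda_1^4,\Lambda_2^4\le\theta/(t-s)$ on $[s,t]$, then $N(t)\le\exp(C\theta^{3/5})N(s)$.*

*Proof.* Both solutions belong to $H^1(s,t;H^1)$. The function $\psi$ is bounded in $H^2$ and continuous in $H^1$, hence continuous in $W^{1,4}$. If a tilde denotes evaluation at a second time, then
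$$
\tilde N-N=\int(\tilde\Phi-\Phi)(\tilde\psi+\psi)-\int(\tilde b_1-b_1)\nabla\tilde\psi\cdot\nabla\psi .
$$
So $N$ is absolutely continuous, and with $g=\partial_t\varphi_1$,
$$N'\le2\int\psi\,\partial_t\Phi+L\|g\|\|\nabla\psi\|_4^2 .$$
By the equations and the monotonicity of $F'$,
$$
\begin{aligned}
\int\psi\,\partial_t\Phi&=-\int(\mu_1-\mu_2)\Phi-\int(b_1-b_2)\nabla\mu_2\cdot\nabla\psi\\
&\le-\|\nabla\Phi\|^2+\Theta_0\|\Phi\|^2+L\|\nabla\mu_2\|\|\Phi\|_4\|\nabla\psi\|_4 .
\end{aligned}
$$
Apply Lemma 2.2 with $v=\varphi_1$ and $f=\Phi$. The positive terms in the bound for $N'$ are at most
$$
C\big(nR+\|\nabla\mu_2\|\,n^{(6-d)/4}R^{(2+d)/4}+\|g\|\,n^{2-d/4}R^{d/4}\big).
$$
Young's inequality now gives
$$
N'\le C\big(\Lambda_1^4+\Lambda_2^4+\|g\|^{8/(8-d)}\big)N .
$$
Let $M=(\theta/(t-s))^{(6-d)/4}$, so that $Y_1\le M$. By (3.4), $\int_s^t\|\nabla g\|^2\le CM$. Since $\|g\|^4\le CY_1\|\nabla g\|^2$, we get $\int_s^t\|g\|^4\le CM^2$. Hölder's inequality gives
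$$\int_s^t\|g\|^{8/(8-d)}\le C\theta^{(6-d)/(8-d)}\le C\theta^{3/5}.$$
Gronwall's lemma completes the proof. ∎

**Lemma 5.2.** *If $\varphi_0\in H^{d/2}_N$, then every weak solution satisfies $t\Lambda(t)^4\to0$ as $t\downarrow0$.*

*Proof.* By Proposition 3.3 with $h=t$, it suffices to prove that $\int_0^tD=o(t^{(d-2)/4})$. This is clear for $d=2$.

For $d=3$, put $u=\varphi(t)-\varphi_0$ and $Z=\int_0^tD+\frac12\|\nabla u\|^2$. By (1.2),
$$
Z=-\int\nabla\varphi_0\cdot\nabla u+\int\big(\Psi(\varphi_0)-\Psi(\varphi(t))\big).
$$
By (2.1) and interpolation, $\|u\|\le Ct^{1/4}Z^{1/2}$ and $\|A^{1/4}u\|\le Ct^{1/8}Z^{1/2}$.

Given $\eta>0$, write $\varphi_0=v_1+v_2$ with $v_1\in H^2_N$ and $\|A^{3/4}v_2\|\le\eta$. Since $\Psi$ is $\frac34$-Hölder continuous,
$$
Z\le\big(C_\eta t^{1/4}+C\eta t^{1/8}\big)Z^{1/2}+Ct^{3/16}Z^{3/8}.
$$
Hence $Z\le C\eta^2t^{1/4}+C_\eta t^{1/2}+Ct^{3/10}$. As $\eta$ is arbitrary, $Z=o(t^{1/4})$. ∎

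**Proof of Theorem 3.** The arguments for parts 1 and 3 also apply for $d=2$, with $H^1$ in place of $H^{3/2}_N$. By lower semicontinuity, it makes no difference whether $\Sigma$ is defined by pointwise or by essential bounds.

*Part 1.* Fix $h>0$ with $2h\le\varepsilon_0h^{(d-2)/4}$. Since $D\in L^1(0,\infty)$, we have $\int_{t-h}^tY\le2h$ for large $t$. Proposition 3.3 gives $Y(t)\le4$ for large $t$, so $\varphi$ is eventually strong.

Interpolating the $W^{2,p}$ bound with the $H^1$ convergence proved in [6] gives convergence in $W^{2-\varepsilon,p}$, and in particular uniform convergence. Since $\|\varphi_\infty\|_\infty<1$, eventual separation follows.

*Part 2.* By Proposition 3.3, every $t\in\Sigma$ satisfies $\limsup_{h\to0}h^{-1/4}\int_{t-h}^tY>0$. For a locally integrable function, the set of such points is $\mathcal H^{1/4}$-null [5, §2.4.3].

*Part 3.* Lemma 5.2 gives $T^*>0$. Let $\varphi_1=\varphi$, and let $\varphi_2$ have the same datum. By Lemmas 5.1 and 5.2, $N(t)\le\frac32N(t/2)$ for all small $t$. By (2.1), $N(t)\le Ct$. Hence, for small $t$ and every $k$,
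$$N(t)\le(3/2)^kN(2^{-k}t)\le C(3/4)^k .$$
So the two solutions agree on a maximal interval $[0,t_1]$ with $t_1>0$, or for all time. If $t_1<T^*$, then $Y_1(t_1)=Y_2(t_1)<\infty$, and Lemmas 3.1 and 5.1 extend the agreement beyond $t_1$. Thus $t_1\ge T^*$. ∎

**Proof of Theorem 1.** The hypothesis says exactly that $\gamma>(d-2)/4$. Indeed, for $d=3$ this inequality is equivalent to $\sqrt{b_M/b_m}<4+\sqrt{15}$.

Let $0<\tau\le1$. By Proposition 4.1 and (1.2), for all $t\ge\tau$ and $h\le\tau$,
$$\int_{t-h}^tY\le h+C(h/\tau)^\gamma .$$
For a sufficiently small $h=h(\tau)$, the right side is at most $\varepsilon_0h^{(d-2)/4}$. Proposition 3.3 therefore bounds $Y$ on $[\tau,\infty)$. If $\varphi_0$ is regular, Lemma 3.1 also bounds $Y$ near $0$. This proves part 1 and shows that $\Sigma=\emptyset$.

Parts 2 and 3 now follow from the proof of Theorem 3, except for instantaneous separation when $d=2$. That follows from a known elliptic fact, which does not involve $b$: in two dimensions, a bound on $\|\mu_v\|_{H^1}$ implies $\|v\|_\infty\le1-\delta$, with $\delta>0$ depending only on that bound [2, proof of Proposition 4.1]. ∎

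## 6. Non-uniqueness: proof of Theorem 2

We construct a nonpositive solution of $U_t+\Delta^2U=0$ that touches zero on a sequence of spheres accumulating at $(x,t)=(0,0)$. The mobility will equal $1$ below a small level $\varepsilon$, and will be slightly larger above $2\varepsilon$.

One solution stays below $\varepsilon$. The other exceeds $2\varepsilon$ near every contact sphere, and the extra flux created there lifts it at the next, larger sphere.

Let $S(t)=e^{-t\Delta^2}$ on $\mathbb R^3$. This is convolution with $G_t(x)=t^{-3/4}G(t^{-1/4}x)$, where $G$ is a Schwartz function of integral $1$. We write $r=|x|$, and $\asymp$ denotes two-sided bounds with positive constants.

### 6.1 The radial kernel

Let $k(x,t)=t^{-1/4}k_1(t^{-1/4}x)$ be the one-dimensional kernel, where $k_1(x)=\frac1{2\pi}\int e^{ix\xi-\xi^4}d\xi$. Primes denote spatial derivatives. The function $k_1$ is even, analytic and Schwartz, with $k_1(0)>0$ and $4k_1'''=xk_1$.

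*The function $k_1'''$ is positive at arbitrarily large points.* Otherwise $k_1'''\le0$ and $k_1\le0$ on a half-line $(x_0,\infty)$. Integrating three times from $+\infty$ gives $k_1\ge0$ there. So $k_1$ vanishes on the half-line, contradicting analyticity.

For radial $u$, the function $rS(t)u$ is the one-dimensional evolution of the odd extension of $ru$. If $f$ is continuous and compactly supported in $(0,\infty)$, integration by parts therefore gives
$$
S(t)\operatorname{div}\Big(f\frac x{|x|}\Big)(r)=\int_0^\infty\Gamma(r,y,t)f(y)\,dy,
$$
where
$$
r\,\Gamma(r,y,t)=k(r-y,t)-k(r+y,t)+y\,k'(r-y,t)+y\,k'(r+y,t).
$$
Taylor expansion as $y\to0$ gives, locally uniformly in $r,t>0$,
$$
r\,\Gamma(r,y,t)=\tfrac23y^3k'''(r,t)+O(y^5). \tag{6.1}
$$
For $r,y$ in a compact subset of $(0,\infty)$ and small $t$,
$$
-C|r-y|\,t^{-3/4}\le\Gamma(r,y,t)\le Ct^{-1/2}. \tag{6.2}
$$
The upper bound is immediate. For the lower bound, use
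$$k(r-y,t)\ge k_1(0)t^{-1/4}-C|r-y|t^{-1/2},\qquad |k'(r-y,t)|\le C|r-y|t^{-3/4}.$$
The terms with argument $r+y$ are bounded, so they are dominated by $k_1(0)t^{-1/4}$.

### 6.2 A linear solution with flat contacts

**Lemma 6.1.** *Let $N\ge2$ be even. There are $r_0,t_0>0$ with $k'''(r_0,t_0)>0$ such that the following holds for every sufficiently small $\lambda>0$. There is a radial $u_0\in C^\infty(\mathbb R^3\setminus\{0\})$ with $u_0(\lambda x)=u_0(x)$ for which $U=S(t)u_0$ satisfies*
$$-\tfrac14\le U\le0,\qquad -\partial_r\Delta U(r_0,t_0)>0,$$
*and*
$$
-U\asymp\omega:=\min\{1,(r-r_0)^2+(t-t_0)^N\}\quad\text{on }\mathcal F=\{\lambda^{1/2}\le r+t^{1/4}\le\lambda^{-1/2}\}.
$$

*Proof. Step 1: a single contact.* Let $j(r)=\sin r/r$. Its positive critical points are the roots of $\tan r=r$. They have bounded gaps, and $|j|=(1+r^2)^{-1/2}$ at each of them. The first one, $r_0$, is the unique global minimum point of $j$ on $[0,\infty)$, and it is nondegenerate.

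If $\kappa\ge1$ and $j'(\kappa r_0)=0$, put $J_\kappa(r)=j(\kappa r)/j(\kappa r_0)$. With $\omega_0=\min\{1,(r-r_0)^2\}$, we have
$$
S(t)J_\kappa=e^{-\kappa^4t}J_\kappa,\qquad 1-J_1\asymp\omega_0,\qquad|J_\kappa-1|\le C\kappa^2\omega_0 .
$$
The last bound holds because $|J_\kappa|\le C\kappa$ everywhere and $|J_\kappa''|\le C\kappa^2$ for $|r-r_0|\le1$.

Set $\nu_0=0$ and $\nu_1=\kappa_1=1$. For a large parameter $M$, choose such frequencies $\kappa_2,\dots,\kappa_N$ with $\nu_i:=\kappa_i^4=(i+o(1))M$. Define
$$
c_i=\frac{\nu_1\cdots\nu_N}{\prod_{l\ne i}(\nu_l-\nu_i)},\qquad\Pi(s)=\sum_{i=0}^Nc_ie^{-\nu_is}.
$$
Then $c_0=1$, $c_1\le-1$, and $c_i=O(1/M)$ for $i\ge2$.

By the divided-difference identity, $\sum_ic_i\nu_i^m=0$ for $0\le m<N$. A real exponential sum with $N+1$ terms has at most $N$ real zeros, counted with multiplicity. So $0$ is the only zero of $\Pi$, and its order is exactly $N$. Since $N$ is even and $\Pi(\infty)=1$, we get $\Pi(s)\asymp\min\{1,s^N\}$ for $s\ge-1/M$.

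Consider
$$
P^0=1+\sum_{i=1}^Nc_ie^{-\nu_is}J_{\kappa_i}=\Pi(s)+|c_1|e^{-s}(1-J_1)+\sum_{i=2}^Nc_ie^{-\nu_is}(J_{\kappa_i}-1).
$$
For $s\ge-1/M$, the last sum is bounded in absolute value by $CM^{-1/2}e^{-s}\omega_0$, with $C$ independent of $M$. Fix $M$ large. Then $P^0\asymp\Pi(s)+e^{-s}\omega_0$.

By §6.1, we can choose $t_0\in(0,1/M]$ with $k'''(r_0,t_0)>0$. Put $s=t-t_0$. Then $P^0=S(t)p^0$ for a bounded, smooth, radial $p^0$, and $P^0\asymp\omega$ for all $r,t\ge0$.

*Step 2: nonzero flux.* For bounded radial $h$, let $\ell_1(h),\dots,\ell_{2N}(h)$ be the values at $(r_0,t_0)$ of
$$\partial_t^mS(t)h\quad\text{and}\quad\partial_r\partial_t^mS(t)h,\qquad0\le m<N.$$
Let $\ell_0(h)$ be the value of $\partial_r\Delta S(t)h$ there. All these functionals vanish at $p^0$. On a fixed small neighbourhood $O$ of $(r_0,t_0)$, Taylor's formula gives
$$
\ell_1(h)=\dots=\ell_{2N}(h)=0\quad\Longrightarrow\quad|S(t)h|\le C\|S(\cdot)h\|_{C^{N+1}(O)}\,\omega. \tag{6.3}
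$$

The functionals $\ell_0,\dots,\ell_{2N}$ are linearly independent on radial functions in $C_c^\infty(\mathbb R^3\setminus\{0\})$. Indeed, by dominated convergence, a linear relation would also hold for $h=j(\kappa r)$ with any $\kappa>0$. It would read
$$
q_1(\kappa^4)\,j(\kappa r_0)+\big(q_2(\kappa^4)+c\kappa^2\big)\kappa\,j'(\kappa r_0)=0
$$
for some polynomials $q_1,q_2$. Evaluating at the zeros of $j'$ and of $j$ gives $q_1=q_2=0$ and $c=0$.

Hence there are radial $h_0,\dots,h_{2N}\in C_c^\infty(\mathbb R^3\setminus\{0\})$ with $\ell_i(h_l)=\delta_{il}$. By (6.3) and boundedness, $|S(t)h_0|\le C\omega$ everywhere. For small $a_0>0$, put $p^1=p^0+a_0h_0$ and $P^1=S(t)p^1$. Then $P^1\asymp\omega$, $\ell_0(p^1)>0$, and $\ell_i(p^1)=0$ for $i\ge1$.

*Step 3: periodization.* Write $\lambda=e^{-5R}$. Take $\theta\in C_c^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. Set $\theta_n(r)=\theta(R^{-1}\log r+5n)$ and
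$$
\tilde p(x)=1+\sum_{n\in\mathbb Z}\theta_n(|x|)\big(p^1(\lambda^{-n}x)-1\big),\qquad\tilde h_i(x)=\sum_{n\in\mathbb Z}h_i(\lambda^{-n}x).
$$
These functions are invariant under $x\mapsto\lambda x$. As $R\to\infty$, they converge boundedly and pointwise on $\mathbb R^3\setminus\{0\}$ to $p^1$ and $h_i$. Their evolutions therefore converge in $C^\infty_{\rm loc}$ on $\{t>0\}$.

Put $\varrho=|x|+t^{1/4}$. We have
$$\sum_n|\theta_n(|y|)-\theta_n(\varrho)|\le CR^{-1}\big|\log(|y|/\varrho)\big|,\qquad\int|G_t(x-y)|\,\big|\log(|y|/\varrho)\big|\,dy\le C.$$
For the second bound, scale to $t=1$ and use $|\log(|y|/\varrho)|\le\log(2+|x-y|)+\log_+(1/|y|)$.

So in $S(t)\tilde p(x)$ we may replace $\theta_n(|y|)$ by $\theta_n(\varrho)$, with error $O(1/R)$. On $\mathcal F$, only $\theta_0(\varrho)$ can be nonzero. Thus
$$
S(t)\tilde p=1-\theta_0(\varrho)+\theta_0(\varrho)P^1+O(1/R)\ge c\,\omega-C/R\quad\text{on }\mathcal F.
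$$

The matrix $(\ell_i(\tilde h_l))_{i,l\ge1}$ tends to the identity. So there are coefficients $a_i=o(1)$ such that $p=\tilde p+\sum_{i\ge1}a_i\tilde h_i$ satisfies $\ell_i(p)=0$ for all $i\ge1$. Let $P=S(t)p$. By (6.3), $|P-P^1|\le o(1)\,\omega$ on $O$. On $\mathcal F$ we have $P\ge c\,\omega-o(1)$.

Hence, for large $R$, $P\asymp\omega$ on $\mathcal F$ and $\ell_0(p)>0$. The images of $\mathcal F$ under $(r,t)\mapsto(\lambda^nr,\lambda^{4n}t)$ cover all $(r,t)\ne(0,0)$, so $P\ge0$. Take $u_0=-c'p$ with $c'>0$ small. ∎

### 6.3 The fixed-point problem

Fix an exponent $a$ and an even integer $N$ with
$$
\max\{\alpha,\tfrac13\}<a<\tfrac12,\qquad a+\tfrac12+\tfrac1N<1. \tag{6.4}
$$
Take $r_0,t_0$ from Lemma 6.1. Let $Q_0=\{|r-r_0|\le\sigma,\ |t-t_0|\le\sigma\}$, and let $Q_n$ be its image under $(r,t)\mapsto(\lambda^nr,\lambda^{4n}t)$.

Choose $\sigma$ and $\lambda$ small. Then the $Q_n$ have disjoint time intervals, and (6.2) applies to $\Gamma(r,y,t-s)$ whenever $(r,t),(y,s)\in Q_0$ and $s<t$. By (6.1), we also have
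$$
\Gamma(r,y,t-s)\asymp\lambda^{3l}\qquad\text{for }(r,t)\in Q_0,\ (y,s)\in Q_l,\ l\ge1. \tag{6.5}
$$
Fix $U$ from Lemma 6.1, and decrease $\sigma$ so that $-\partial_r\Delta U\asymp1$ on $Q_0$. By scale invariance, $U\le-c<0$ outside $\bigcup_nQ_n$.

Let $\chi\in C_c^\infty(\Omega)$ be radial, with $0\le\chi\le1$ and $\chi=1$ for $r\le\frac12$. Put
$$\hat U=\chi\,(U+\tfrac14)-\tfrac14,\qquad\varphi_0=\hat U(\cdot,0).$$
Then $-\frac14\le\hat U\le U$. A dyadic partition of unity writes $\varphi_0+\frac14$ as a sum of smooth functions compactly supported in $\Omega$, the $m$-th of which has $H^s_N$ norm $O(2^{-m(3/2-s)})$ for $0\le s\le2$. Hence $\varphi_0\in H^s_N$ for all $s<3/2$.

Let $B$ be smooth and nondecreasing, with $B=0$ on $(-\infty,1]$ and $B=1$ on $[2,\infty)$. Define
$$
\delta=\varepsilon^a,\qquad\beta(s)=\delta B(s/\varepsilon),\qquad b=1+\beta .
$$
Then $\|\beta\|_{C^\alpha}\le C\varepsilon^{a-\alpha}<\eta$ for small $\varepsilon$.

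Let $T=\lambda^{4n_0}(t_0+\sigma)\le1$, with $n_0$ large. The boxes meeting $\{t\le T\}$ are the $Q_n$ with $n\ge n_0$, and they lie in $\{r<\frac12,\ t\le T\}$. From now on $n\ge n_0$. We will choose a constant $K$, then $\varepsilon$, then $T$. The constants $c,C$ do not depend on these three choices.

For radial $v\in C((0,T];C^3(\overline\Omega))$, set
$$
\|v\|_X=\sup_{0<t\le T}\Big(\sum_{m=0}^3t^{m/4}\|\nabla^mv(t)\|_\infty+t^{(3+\alpha)/4}[\nabla^3v(t)]_\alpha\Big).
$$
We have $\|\hat U\|_X\le C$. Fix $\rho>0$, independent of $\varepsilon$ and $T$, so small that whenever $\|v\|_X\le\rho$, the function $\varphi=\hat U+v$ satisfies
$$
|\varphi|\le\tfrac12,\qquad\varphi<0\ \text{ outside }\textstyle\bigcup_nQ_n,\qquad-\partial_r\Delta\varphi\asymp\lambda^{-3n}\ \text{ on }Q_n. \tag{6.6}
$$
For such $v$, the radial field $\mathbf f=-\beta(\varphi)\nabla\Delta\varphi$ is supported in $\bigcup_nQ_n$ and points outward. Extend it by zero to $\mathbb R^3$, and define
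$$
\begin{aligned}
w(t)&=\int_0^tS(t-s)\operatorname{div}\mathbf f(s)\,ds,\\
g&=\operatorname{div}\big(b(\varphi)\Psi''(\varphi)\nabla\varphi\big)-[\Delta^2,\chi]\big(U+\tfrac14+w\big),\\
z(t)&=\int_0^te^{-(t-s)A^2}g(s)\,ds,\qquad\qquad\mathcal Tv=\chi w+z .
\end{aligned}
$$

**Lemma 6.2.** *On the set $\{\|v\|_X\le\rho\}$ the following hold.*

1. *$\|\chi w\|_X\le C\varepsilon^{a-\alpha}$. Also $\|z\|_X\le\varepsilon$ if $T$ is small enough, depending on $\varepsilon$.*
2. *$\mathcal T$ is continuous and has relatively compact range in the Fréchet space $C((0,T];C^3(\overline\Omega))$.*
3. *If $\mathcal Tv=v$, then $\hat U+v$ extends to a weak solution of (1.1).*

*Proof.* (1) We have
$$\|\mathbf f(s)\|_\infty\le C\delta s^{-3/4},\qquad[\mathbf f(s)]_\alpha\le C\varepsilon^{a-\alpha}s^{-(3+\alpha)/4}.$$
Hence $\|w(t)\|_\infty\le C\delta\int_0^t(t-s)^{-1/4}s^{-3/4}ds\le C\delta$. By the kernel bounds, the part $s<t/2$ of the integral contributes at most $C\delta t^{-(3+\alpha)/4}$ to $[\nabla^3w(t)]_\alpha$.

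For $s>t/2$, use the homogeneous Littlewood–Paley blocks $\dot\Delta_m$, which satisfy
$$
\|\dot\Delta_mS(t-s)\operatorname{div}\mathbf f\|_\infty\le C2^{m(1-\alpha)}e^{-c2^{4m}(t-s)}[\mathbf f]_\alpha .
$$
Integration in $s$ gains a factor $2^{-4m}$. So this part contributes at most $C\sup_{t/2\le s\le t}[\mathbf f(s)]_\alpha$. Interpolation bounds the intermediate derivatives, and the estimate for $\chi w$ follows.

The commutator $[\Delta^2,\chi]$ has order three, so $\|g(s)\|_\infty\le C_\varepsilon s^{-3/4}$. Fix $q<\infty$ with $3/q<1-\alpha$. The operator $-A^2$ generates an analytic semigroup on $L^q(\Omega)$, with domain contained in $W^{4,q}$. By interpolation,
$$
\|e^{-tA^2}g\|_{C^m}\le Ct^{-(m+3/q)/4}\|g\|_q\qquad\text{for }t\le1,\ m\in\{0,1,2,3,3+\alpha\}.
$$
Thus $\|z\|_X\le C_\varepsilon T^{(1-3/q)/4}$.

(2) On compact subintervals of $(0,T]$, the functions $\mathcal Tv$ are uniformly bounded in $C^{3+\alpha}$, and their time derivatives are uniformly bounded in $H^{-1}(\Omega)$. Interpolation and the Arzelà–Ascoli theorem give compactness.

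If $v_m\to v$, dominated convergence gives $w_m\to w$ pointwise. The uniform Hölder bounds upgrade this to convergence in $C^3(\overline\Omega)$ at each time. Then $g_m(s)\to g(s)$ uniformly in $x$, and $z_m(t)\to z(t)$ by dominated convergence. Together with compactness, this proves continuity.

(3) A fixed point gives $\varphi=\chi(U+\frac14+w)-\frac14+z$. Since $\chi=1$ near the support of $\mathbf f$,
$$
\partial_t\varphi+\Delta^2\varphi=\operatorname{div}\mathbf F,\qquad\mathbf F=\mathbf f+b(\varphi)\Psi''(\varphi)\nabla\varphi,
$$
and $\partial_n\varphi=\partial_n\Delta\varphi=\mathbf F\cdot n=0$ on $\partial\Omega$. These are the equations and boundary conditions of (1.1).

The field $\mathbf f(s)$ is supported in $\{r\le Cs^{1/4}\}$, so $\|\mathbf f(s)\|\le Cs^{-3/8}$. Hence $\|w(t)\|\le Ct^{3/8}$, and $\varphi(t)\to\varphi_0$ in $L^2$ as $t\to0$.

Since $|\nabla\varphi|\le Ct^{-1/4}$, we also have $\mathbf F\in L^2(\Omega\times(0,T))$. As $\varphi_0\in H^1$, expansion in Neumann eigenfunctions gives $\varphi\in C([0,T];H^1)\cap L^2(0,T;H^3_N)$. Because $|\varphi|\le\frac12$, it follows that $\mu\in L^2(0,T;H^1)$. Continue $\varphi$ beyond $T$ by a weak solution with datum $\varphi(T)$. ∎

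### 6.4 Two fixed points

Let $Q_n'=Q_n\cap\{U\ge-\varepsilon\}$. By Lemma 6.1, $|r-r_0|\le C\varepsilon^{1/2}\le C\delta$ on $Q_0'$, and the $dr\,dt$ measure of $Q_0'$ is at least $c\,\varepsilon^{1/2+1/N}$. Define the closed convex sets of radial functions
$$
\begin{aligned}
\mathcal K_0&=\{\|v\|_X\le\varepsilon\},\\
\mathcal K_1&=\{\|v\|_X\le\rho,\ \ v\le K\delta^2\text{ on every }Q_n,\ \ v\ge3\varepsilon\text{ on every }Q_n'\},
\end{aligned}
$$
where $K\ge1$. Since $2a<1$, the constant $3\varepsilon$ belongs to $\mathcal K_1$ for small $\varepsilon$. We show that $\mathcal T$ maps each set into itself.

If $v\in\mathcal K_0$, then $\varphi\le\varepsilon$, so $\mathbf f=0$. Hence $\mathcal Tv=z\in\mathcal K_0$.

Now let $v\in\mathcal K_1$. For small $\varepsilon$, Lemma 6.2 gives $\|\mathcal Tv\|_X\le\rho$. To estimate $w$ on $Q_n$, rescale $Q_n$ to $Q_0$. This leaves $U$ and the formula for $w$ unchanged. Larger boxes lie in the future, so for $(r,t)\in Q_0$,
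$$
w(r,t)=\sum_{l\ge0}w_l,\qquad w_l=\iint_{Q_l\cap\{s<t\}}\Gamma(r,y,t-s)f(y,s)\,dy\,ds .
$$
Here $f=-\beta(\varphi)\partial_r\Delta\varphi\asymp\lambda^{-3l}\beta(\varphi)$ on $Q_l$, by (6.6).

Wherever $\beta(\varphi)\ne0$, we have $-U\le v\le K\delta^2$. So on the support of $f$ in $Q_l$,
$$
|\lambda^{-l}y-r_0|\le C\sqrt K\,\delta. \tag{6.7}
$$

*Upper bound.* By (6.2), (6.5) and (6.7), $w_l\le C\lambda^{5l}\sqrt K\delta^2$ for every $l\ge0$. Hence on $Q_n$,
$$\mathcal Tv\le C\sqrt K\delta^2+\varepsilon\le(C\sqrt K+1)\delta^2 .$$
Fix $K$ so large that $C\sqrt K+1\le K$.

*Lower bound.* Let $(r,t)\in Q_0'$. There are three kinds of contribution.

* On the support of $f$ in $Q_0$ we have $|r-y|\le C\sqrt K\delta$. So (6.2) and (6.7) give $w_0\ge-CK\delta^3$.
* On $Q_1'$ we have $\varphi\ge2\varepsilon$, so $\beta(\varphi)=\delta$. By (6.5), $w_1\ge c\,\delta\,\varepsilon^{1/2+1/N}$.
* By (6.5), $w_l\ge0$ for $l\ge2$.

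Therefore, on $Q_n'$,
$$
\mathcal Tv\ge c\,\varepsilon^{a+1/2+1/N}-CK\varepsilon^{3a}-\varepsilon .
$$
By (6.4), the right side is at least $3\varepsilon$ when $\varepsilon$ is small. Fix such an $\varepsilon$, and then fix $T$ as in Lemma 6.2. Then $\mathcal T\mathcal K_1\subset\mathcal K_1$.

By Lemma 6.2 and the Schauder–Tychonoff theorem, $\mathcal T$ has a fixed point in each of $\mathcal K_0$ and $\mathcal K_1$. These give two weak solutions with the same datum $\varphi_0$, both bounded by $\frac12$ on $[0,T]$. At every point $(r,t)=(\lambda^nr_0,\lambda^{4n}t_0)$ with $n\ge n_0$, the first is at most $\varepsilon$ and the second is at least $3\varepsilon$. This proves Theorem 2. ∎

## References

1. J. W. Barrett, J. F. Blowey, *Finite element approximation of the Cahn–Hilliard equation with concentration dependent mobility*, Math. Comp. 68 (1999), 487–517.
2. M. Conti, P. Galimberti, S. Gatti, A. Giorgini, *New results for the Cahn–Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior*, Calc. Var. PDE 64 (2025), article 87; arXiv:2410.22234.
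3. M. Conti, S. Gatti, A. Giorgini, G. Schimperna, *On the Cahn–Hilliard equation with nonlinear diffusion: the non-convex case*, J. Funct. Anal. 291 (2026), 111599; arXiv:2510.08287.
4. M. P. Coiculescu, S. Palasek, *Non-uniqueness of smooth solutions of the Navier–Stokes equations from critical data*, arXiv preprint (2025).
5. L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
6. M. Grasselli, A. Poiatti, *Convergence to equilibrium of weak solutions to the Cahn–Hilliard equation with non-degenerate mobility and singular potential*, arXiv:2510.17296.
7. G. Schimperna, *Global attractors for Cahn–Hilliard equations with nonconstant mobility*, Nonlinearity 20 (2007), 2365–2387.
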